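\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\we}{\mathcal{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\ap}{\mathit{ap}}
\newcommand{\coe}{\mathit{coe}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\wUA}{\mathit{wUA}}
\newcommand{\lft}{\mathit{left}}
\newcommand{\rgt}{\mathit{right}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title{Model Structures on Models of Type Theories with Identity Types}
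\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the models of the theory of intensional identity types form a model category.
If $\Sigma$ types or $\Pi$ types are added to this theory, then no model structure on its models has the usual weak equivalences.
In particular, neither of the two semi-model structures of Kapulkin and Lumsdaine is a model structure.
We also give a sufficient condition for the existence of the model structure which generalizes Isaev's theorem on theories with an interval type.
\end{abstract}

\maketitle

\section{Introduction}

Models of a dependent type theory $T$ with intensional identity types present $\infty$-categories, so they should be compared up to homotopy.
A morphism of models is called a weak equivalence if it is surjective on types up to equivalence and on terms up to homotopy.
There is also a natural class of cofibrations, generated by freely adjoining a type or a term.
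If these two classes determine a model structure on the category $\Mod{T}$ of models, we call it the \emph{standard} one.

Isaev \cite{isaev} constructed the standard model structure for every regular theory under $\coe_1 + \sigma + \Path + \wUA$.
Such a theory has an interval type, path types, a weak form of univalence, and a rule $\sigma$ which makes transport in constant families trivial.
He asked whether a model structure exists for theories with ordinary identity types.
For the theory with $\Id$, unit and $\Sigma$ types, and for its extension by extensional $\Pi$ types, Kapulkin and Lumsdaine \cite{kl} obtained a left \emph{semi}-model structure.
This controls pushouts of trivial cofibrations only along maps into cofibrant models.
Bocquet \cite{ext-univ} proved a syntactic counterpart of their result for many other theories.
To our knowledge, it has remained open whether the restriction to cofibrant models is necessary.

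We answer Isaev's question for every combination of these type formers.

\begin{thm}\label{thm:main}
Let $T$ be the theory $\Id$ extended by any subset of the type formers $1$, $\Sigma$, $\Pi$.
\begin{enumerate}
\item If $T$ has neither $\Sigma$ nor $\Pi$, then $\Mod{T}$ has the standard model structure.
\item If $T$ has $\Sigma$ or $\Pi$, then the weak equivalences of $\Mod{T}$ are not the weak equivalences of any model structure.
\end{enumerate}
\end{thm}

The second part makes no assumption on the cofibrations or the fibrations.
It holds with or without eta rules and function extensionality.
The first part rests on a completeness theorem (Proposition~\ref{prop:complete}): every model of $\Id$, cofibrant or not, has a strict morphism to a model of Kan complexes which reflects the existence of closed terms.

For theories with arbitrary further operations, we give a sufficient condition for the existence of the standard model structure (Theorem~\ref{thm:segments}).
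It shows that the main theorem of \cite{isaev} is true without the rule $\sigma$.
Previously it was known that $\sigma$ can be exchanged for a stronger, local eliminator of the interval \cite{morita}.
The condition also covers theories which have no interval type but have $\Pi$ types and enough univalent universes.

Section~\ref{sec:theories} fixes the theories and reduces the existence of the standard model structure to a statement about pushouts.
Section~\ref{sec:segments} contains the sufficient condition.
The two parts of Theorem~\ref{thm:main} are proved in sections~\ref{sec:id} and~\ref{sec:negative}.

\section{Theories with identity types}
\label{sec:theories}

This section collects definitions and elementary facts.

\subsection{Theories and their models}

Models are contextual categories with additional structure, and morphisms preserve all structure strictly.
The symbol $=$ always means strict equality.
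We write $\Ty(\Gamma)$ and $\Tm(\Gamma,A)$ for the sets of types and of terms, and we usually suppress weakening.
A \emph{telescope} over $\Gamma$ is a finite sequence of types extending $\Gamma$.
A \emph{point} of a context is a morphism into it from the empty context.
When we define a model by describing a category with families, we mean the contextual category of telescopes over its terminal object.

The theory $\Id$ has types $\Id(a,b)$, terms $\refl(a)$, and the rule
\[ \frac{\Gamma, x : A, y : A, p : \Id(x,y), \Theta \vdash D\ \mathit{type} \qquad \Gamma, x : A, \Theta' \vdash d : D'}
        {\Gamma, x : A, y : A, p : \Id(x,y), \Theta \vdash J(A,\Theta,D,d) : D} \]
with the equation $J(A,\Theta,D,d)' = d$.
Here $\Theta$ is a telescope, and the prime denotes substitution of $x$ for $y$ and $\refl(x)$ for $p$.
We call $(A,\Theta,D,d)$ the \emph{premises} of $J$.
The parameters $\Theta$ are customary in the absence of $\Pi$ types \cite{kl-inverse}.
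In the theory $\Id_-$, the equation is replaced by a term of the corresponding identity type.

The unit type $1$ and $\Sigma$ types may be given by eliminators with parameters, as in \cite{kl-inverse}, or by projections and eta rules.
Our $\Pi$ types satisfy the beta rule; the eta rule and function extensionality are optional.
All operations commute with substitution.

By a \emph{theory} we mean a regular theory under $\Id_-$ in the sense of \cite{alg-tt}.
Only the following properties will be used.
The category $\Mod{T}$ is locally presentable, and its limits and filtered colimits are computed on underlying sets.
For each context $\Gamma$ of a model $X$, the telescopes over $\Gamma$ form a model $X/\Gamma$.
Weakening is a morphism $X \to X/\Gamma$, and every point $\gamma$ of $\Gamma$ gives a retraction $\gamma^* : X/\Gamma \to X$.
Finally, $X/\Gamma$ is obtained from $X$ by freely adjoining a point of $\Gamma$.

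Terms are \emph{homotopic}, written $a \sim b$, if $\Id(a,b)$ has a term.
A map $f : A \to B$ of types over $\Gamma$ is a term of $B$ over $\Gamma.A$.
\emph{Equivalence data} for $f$ consist of maps $g,h : B \to A$ and terms $\eta(x) : \Id(gfx,x)$ and $\varepsilon(y) : \Id(fhy,y)$.
If such data exist, then $f$ is an \emph{equivalence} and we write $A \simeq B$.
Identity types extend to telescopes, so these notions also make sense for contexts.
A context is \emph{contractible} if it is equivalent to the empty one.

We freely use the elementary theory of identity types, which requires neither $\Sigma$ nor $\Pi$; see \cite[Section~2]{kl-inverse}, and \cite{berg} for $\Id_-$.
In particular, we use the following facts.
\begin{itemize}
\item[(H1)] Substitution along an equivalence of contexts $w : \Delta \to \Gamma$ induces bijections $\Ty(\Gamma)/{\simeq} \to \Ty(\Delta)/{\simeq}$ and $\Tm(\Gamma,A)/{\sim} \to \Tm(\Delta,A[w])/{\sim}$.
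If $A' \simeq A[w]$, then the induced map $\Delta.A' \to \Gamma.A$ is an equivalence.
\item[(H2)] Homotopic substitutions send a type to equivalent types.
If $k_0,k_1$ are homotopic points of $K$, and $b$ is a term over $K \times \Gamma$ whose type does not depend on $K$, then $b[k_0] \sim b[k_1]$.
\item[(H3)] If $w : \Delta \to \Gamma$ is an equivalence and $y$ is a point of $\Gamma$, then the context $(x : \Delta, p : \Id(wx,y))$ is contractible.
So is $(x : \Gamma, p : \Id(y,x))$.
\end{itemize}

\subsection{Weak equivalences}

A morphism $f : X \to Y$ is a \emph{weak equivalence} if the maps
\begin{equation}\label{eq:classes}
\Ty(\Gamma)/{\simeq} \to \Ty(f\Gamma)/{\simeq}, \qquad \Tm(\Gamma,A)/{\sim} \to \Tm(f\Gamma,fA)/{\sim}
\end{equation}
are surjective for all $\Gamma$ and $A$ in $X$.
We call these two conditions \emph{type lifting} and \emph{term lifting}, and we denote the class of weak equivalences by $\we$.
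This is the definition used in both \cite{isaev} and \cite{kl}.

By induction on the length of contexts, term lifting implies that every morphism $f\Gamma \to f\Delta$ is homotopic to one in the image of $f$.
Similarly, if $f \in \we$, then every context of $Y$ is equivalent to one in the image.
It is immediate that $\we$ is closed under retracts and filtered colimits, and that $X/\Gamma \to Y/f\Gamma$ belongs to $\we$ whenever $f$ does.
By (H1), $X \to X/\Gamma$ belongs to $\we$ if $\Gamma$ is contractible.

\begin{lem}\label{lem:two-of-three}
If $f \in \we$, then the maps \eqref{eq:classes} are bijective.
The class $\we$ has the 2-out-of-3 property.
\end{lem}
\begin{proof}
Injectivity on terms is term lifting for identity types.
Given an equivalence $fA \simeq fA'$, we lift it and its two inverses up to homotopy.
The lifts are inverse up to homotopy by injectivity on terms, so $A \simeq A'$.

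It follows that $f,g \in \we$ implies $gf \in \we$, and that $g,gf \in \we$ implies $f \in \we$.
If $f,gf \in \we$, then the maps \eqref{eq:classes} for $g$ are bijective at contexts and types in the image of $f$.
Every context and every type is equivalent to such a one, so $g \in \we$ by (H1).
\end{proof}

Let $F(\ldots)$ denote the model freely generated by the indicated data, where $\Gamma$ is a generic context of any length.
The set $\I$ consists of the maps
\[ F(\Gamma) \to F(\Gamma \vdash A), \qquad F(\Gamma \vdash A) \to F(\Gamma \vdash a : A). \]
The set $\J$ consists of the maps
\[ F(\Gamma \vdash a : A) \to F(\Gamma \vdash p : \Id(a,b)), \qquad F(\Gamma \vdash A) \to F(\Gamma \vdash A \simeq B). \]
The first of these adjoins $b$ and $p$.
The second adjoins $B$ and a map $A \to B$ with equivalence data.
In both cases we call the adjoined data a \emph{cell}.
The \emph{trivial cell}, given by $\refl(a)$ or by the identity equivalence, defines a retraction of each map in $\J$ and of each of its pushouts.
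The next criterion is essentially contained in \cite[Section~2]{morita}.

\begin{prop}\label{prop:criterion}
Suppose that every pushout of a map in $\J$ is a weak equivalence.
Then $\Mod{T}$ has the standard model structure.
It is cofibrantly generated by $\I$ and $\J$, and all its objects are fibrant.
\end{prop}
\begin{proof}
We check the hypotheses of the recognition theorem \cite[Theorem~2.1.19]{hovey}.
All objects are small, and $\we$ is closed under retracts and has the 2-out-of-3 property.
Maps in $\J$ are relative $\I$-cell complexes.
Relative $\J$-cell complexes belong to $\we$ by the assumption and closure under filtered colimits.
An $\I$-injective map is therefore $\J$-injective, and it clearly belongs to $\we$.
Conversely, if a map belongs to $\we$, then every lifting problem against $\I$ has a solution up to a cell.
If the map is also $\J$-injective, then this cell lifts, which gives a strict solution.
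All objects are fibrant because the maps in $\J$ have retractions.
\end{proof}

\section{Model structure on models with enough segments}
\label{sec:segments}

In \cite{isaev}, the slice over the interval type serves as a path object.
In this section we keep the idea of using slices, but we let the interval depend on the cell which is to be contracted, and we contract the cell in several steps.

\subsection{Segments}

A \emph{segment} in a model is a context $K$ with two homotopic points $k_0$ and $k_1$.

\begin{defn}
A model \emph{has enough segments} if the following conditions hold.
\begin{itemize}
\item[(S1)] For every $p : \Id(a,b)$ over $\Gamma$, there are a segment $K$ and terms $c$ and $q : \Id(a,c)$ over $K \times \Gamma$ with
$c[k_0] = a$, $c[k_1] = b$, $q[k_0] \sim \refl(a)$ and $q[k_1] \sim p$.
\item[(S2)] For every equivalence $f : A \to B$ over $\Gamma$, there are a segment $K$, a type $H$ and an equivalence $g : A \to H$ over $K \times \Gamma$ with
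$H[k_0] = A$, $H[k_1] = B$, $g[k_0] \sim \id$ and $g[k_1] \sim f$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:homotopy}
Let $i : X \to Y$ be a pushout of a map in $\J$, let $Z$ have enough segments, and let $u_0,u_1 : Y \to Z$ satisfy $u_0 i = u_1 i$.
Then $u_0 D \simeq u_1 D$ for every type $D$ whose context is in the image of $i$, and $u_0 d \sim u_1 d$ for every term $d$ whose type is in the image of $i$.
\end{lem}
\begin{proof}
Extensions of $u_0 i$ to $Y$ correspond to cells in $Z$ attached to a fixed term $a$, or to a fixed type $A$, over a fixed context $\Gamma$.
Suppose first that the cells of $u_0$ and $u_1$ are the values at $k_0$ and $k_1$ of one cell over $K \times \Gamma$, where $K$ is a segment.
This cell defines a morphism $u : Y \to Z/K$ such that $ui$ is the weakening of $u_0 i$, $k_0^* u = u_0$ and $k_1^* u = u_1$.
The conclusion then follows from (H2), applied to $uD$ and $ud$.

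Call two cells \emph{connected} if they are joined by a finite zigzag of such steps.
It remains to connect every cell to the trivial one.
By (S1), homotopic terms are the ends of a term over a segment.
Hence, if we replace one of the components $p$, $\eta$, $\varepsilon$ of a cell by a homotopic term, the new cell is connected to the old one.
For a cell $(b,p)$, condition (S1) now gives the zigzag
\[ (b,p), \quad (b,q[k_1]), \quad (a,q[k_0]), \quad (a,\refl(a)). \]

For cells $(B,f,g,\eta,h,\varepsilon)$, we first show that the equivalence data can be changed while $B$ and $f$ are fixed.
Let $(g',\eta')$ be another left inverse.
By (H1), there is $\alpha(y) : \Id(gy,g'y)$ with $\alpha(fx) \sim \eta(x) \cdot \eta'(x)^{-1}$.
Applying (S1) to $\alpha$, we get $c$ and $q(y) : \Id(gy,cy)$.
Then $(c,\ q(fx)^{-1} \cdot \eta(x))$ is a left inverse of $f$ over $K \times \Gamma$.
Its ends are $g$ and $g'$, equipped with terms homotopic to $\eta$ and $\eta'$.
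For another right inverse $(h',\varepsilon')$, we choose $\alpha(y) : \Id(hy,h'y)$ with $\ap_f(\alpha) \sim \varepsilon \cdot \varepsilon'^{-1}$ and use $(c,\ \ap_f(q)^{-1} \cdot \varepsilon)$ in the same way.

Thus the connected class of a cell depends only on $(B,f)$.
If $f \sim f'$, then (S1) gives a map over $K \times \Gamma$ with ends $f$ and $f'$.
This map is homotopic to $f$, so it admits equivalence data.
Hence the class depends only on $B$ and the homotopy class of $f$.
Finally, (S2) connects $(B,f)$ to $(A,\id)$.
\end{proof}

\begin{thm}\label{thm:segments}
If every model of a theory $T$ has enough segments, then $\Mod{T}$ has the standard model structure.
\end{thm}
\begin{proof}
Let $i : X \to Y$ be a pushout of a map in $\J$, and let $r$ be its retraction.
Lemma~\ref{lem:homotopy}, applied to $ir$ and $\id_Y$, gives $irD \simeq D$ and $ird \sim d$.
So $i \in \we$, and Proposition~\ref{prop:criterion} applies.
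\end{proof}

\subsection{Intervals and universes}

The hypothesis of Theorem~\ref{thm:segments} passes to every extension of a theory.
We verify it in two cases, using the notation of \cite{isaev} in the first.
The second relies on the familiar fact that $\Pi$ types and universes turn open terms and types into closed terms; compare \cite{coherence}.

\begin{cor}\label{cor:interval}
The standard model structure exists for the following theories:
\begin{enumerate}
\item every regular theory under $\coe_1 + \Path + \wUA$, with path types as identity types;
\item every theory with $\Sigma$, $\Pi$ and function extensionality in whose models any two types over the same context have the form $\mathit{El}(a)$ and $\mathit{El}(b)$ for terms $a,b$ of a univalent universe.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The operations $\inv$ and $sq_l$ of \cite{isaev} are defined without $\sigma$.
The first exchanges $\lft$ and $\rgt$.
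The second satisfies $sq_l(\lft,j) = sq_l(i,\lft) = \lft$, $sq_l(\rgt,j) = j$ and $sq_l(i,\rgt) = i$.
For $p : a \rightsquigarrow b$, put
\[ p_j = \mathit{path}(\lambda i.\,at(p,sq_l(i,j))) : a \rightsquigarrow at(p,j). \]
Then $p_{\lft} = \refl(a)$, $p_{\rgt} = p$ and $\refl(a)_j = \refl(a)$.

We first check that path types satisfy the rules of $\Id_-$, including the parameters.
In the context $(x,y,p,\theta : \Theta)$, let $\xi(j) = (x, at(p,\inv(j)), p_{\inv(j)})$.
Applying $\coe_1$ to the types of $\Theta$ in turn, we obtain $\theta(j) : \Theta[\xi(j)]$ with $\theta(\lft) = \theta$.
Put $E(j) = D[\xi(\inv(j)),\theta(\inv(j))]$ and
\[ t(j) = \coe_1(\lambda i.\,E(i),\ d[x,\theta(\rgt)],\ j). \]
We define $J$ as $t(\rgt)$, which has type $E(\rgt) = D$.
If $p = \refl(x)$, then $\xi$ is constant, so $e(j) = d[x,\theta(\inv(j))]$ is a term of $E(j)$ with $e(\lft) = t(\lft)$ and $e(\rgt) = d$.
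Transport of $\refl$ in the family $t(j) \rightsquigarrow e(j)$ gives the required path from $J$ to $d$.

Now take $K = I$.
Condition (S1) holds with $c = at(p,j)$ and $q = p_j$.
For (S2), let $H$ be the family $\mathit{iso}$ associated with $f$ and a two-sided inverse of $f$, and let $g(x) = \coe_1(\lambda i.\,H,x,j)$.
Then $g[\lft] = \id$ and $g[\rgt] = f$.
Since $I$ is contractible and $g[\lft]$ is an equivalence, $g$ is an equivalence by (H1).

(2) For (S1), let $K = \Pi_\Gamma \Sigma_{y : A} \Id(a,y)$, and let $k_0$ and $k_1$ be the abstractions of $(a,\refl(a))$ and $(b,p)$.
They are homotopic by function extensionality.
Let $c$ and $q$ be the components of the variable of $K$ applied to the variables of $\Gamma$.
For (S2), write $A = \mathit{El}(a)$ and $B = \mathit{El}(b)$.
By univalence, $f$ is homotopic to transport along some $p : \Id(a,b)$.
Apply (S1) to $p$, let $H = \mathit{El}(c)$, and let $g$ be transport along $q$.
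\end{proof}

\begin{rem}
In (1), the equation $g[\rgt] = f$ supplied by $\wUA$ is needed only up to homotopy.
However, $\wUA$ cannot simply be omitted.
Extend $\coe_1 + \sigma + \Path$ by a closed type $N$ and a term $\chi(A) : N$ for every type $A$.
Hereditarily finite sets form a model $X$ in which $I$ is a point, $N = \{0,1\}$, and $\chi(A)$ tests fibrewise whether $A = \{0\}$.
Adjoin a type $B \simeq \{0\}$.
The retractions $B \mapsto \{0\}$ and $B \mapsto \{1\}$ take different values on $\chi(B)$, so this term is not homotopic to a term of $X$.
\end{rem}

\section{Model structure on models of the theory of identity types}
\label{sec:id}

Throughout this section, $T$ is $\Id$ or $\Id + 1$.
A model of $T$ need not have enough segments.
We will map it to a simplicial model which does.

\subsection{Simplicial resolutions}

Let $Z_\bullet$ be a simplicial object in $\Mod{T}$.
For a context $\Theta$ of $Z_n$, let $|\Theta| \to \Delta^n$ be the simplicial set whose $m$-simplices are pairs of a map $\sigma : [m] \to [n]$ and a point of $\sigma^* \Theta$ in $Z_m$.
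The following construction is analogous to a cosimplicial resolution in a category of pro-objects; compare \cite{barnea-schlank}.

\begin{lem}\label{lem:resolution}
For every model $Z$, there are a simplicial model $Z_\bullet$ and a split monomorphism $Z \to Z_0$ with the following properties.
\begin{itemize}
\item[(R1)] All simplicial operators $Z_n \to Z_m$ are weak equivalences.
\item[(R2)] If $\Theta$ is a contractible context of $Z_n$, then every section of $|\Theta|$ over $\partial\Delta^n$ extends to $\Delta^n$.
\item[(R3)] If a context $\Theta$ of $Z_n$ has a point, then types and terms over $\Theta$ are determined by their values at the points of $\Theta$ in $Z_n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $M_\bullet$ satisfy (R1), let $\Theta$ be a context of $M_n$ which has a point, and let $(\theta_\sigma)_{\sigma \in L}$ be a section of $|\Theta|$ over $L \subseteq \Delta^n$.
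We obtain $M'_m$ from $M_m$ by freely adjoining a point $\theta_\sigma$ of $\sigma^* \Theta$ for each of the finitely many $\sigma \in \Delta^n_m \setminus L_m$.
Thus $M'_m$ is a slice of $M_m$ over a context which has a point.
The formula $\tau^* \theta_\sigma = \theta_{\sigma\tau}$ makes $M'_\bullet$ a simplicial model.
We say that it is obtained by \emph{attaching $\Theta$ along $L$}.

Property (R1) is preserved in two cases.
If $\Theta$ is contractible, then each $M_m \to M'_m$ is a weak equivalence, and we use the 2-out-of-3 property.
If $n = 0$ and $L$ is empty, then the operators of $M'_\bullet$ are slices of those of $M_\bullet$.

We use steps of two kinds.
The first attaches a contractible context along a section over $\partial\Delta^n$.
The second starts from any context $\Theta$ of $M_n$ which has a point.
By (R1), there are a context $\Theta_0$ of $M_0$ and an equivalence $w : \Theta \to \Theta_0$ in $M_n$.
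Restricting to a vertex, we see that $\Theta_0$ has a point in $M_0$.
We attach $\Theta_0$ along $\varnothing \subseteq \Delta^0$ and call the new point $y$.
Then we attach the contractible context $(x : \Theta, p : \Id(wx,y))$ along $\varnothing \subseteq \Delta^n$.

In degree $n$, the result of the second step is the slice of $M_n$ over a context $(y,x,p,\ldots)$, where the dots stand for contractible telescopes.
The morphism $x$ from this context to $\Theta$ has a section, which begins with $x \mapsto (wx,x,\refl)$.
Hence substitution along it is injective.
In other words, distinct types or terms of $M_n$ over $\Theta$ have distinct values at the new point $x$.

Well-order all data in $M_\bullet$ to which a step applies, and perform the steps in turn, taking colimits at limit ordinals.
Repeat this process $\omega$ times, starting from the constant simplicial model $Z$, and let $Z_\bullet$ be the colimit.
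In each degree, every transition map is a transfinite composite of maps which adjoin a point to a context that already has one.
It therefore has a retraction, defined by transfinite recursion, and in particular it is injective.
Property (R1) passes to filtered colimits.
The data in (R2) occur at a finite stage, so the extension exists at the next one.
Likewise, a context with a point and two distinct types or terms over it occur at a finite stage.
They are separated by a point at the next stage and remain separated by injectivity.
\end{proof}

Fix such a $Z_\bullet$.
Let $V$ and $\widetilde{V}$ be the simplicial sets of its closed types and closed terms.
Let $E_0$ be the simplicial set of triples $(a,b,p)$ of closed terms with $p : \Id(a,b)$.

\begin{lem}\label{lem:kan}
The map $\widetilde{V} \to V$ is a Kan fibration, and $\refl : \widetilde{V} \to E_0$ is a trivial cofibration.
\end{lem}
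\begin{proof}
By (R2) and (H3), the first projection $E_0 \to \widetilde{V}$ is a trivial fibration.
The map $\refl$ is a section of it, which proves the second claim.
We also obtain the following principle.
Let $L \subseteq K$ and $A : K \to V$, and let $a$ and $b$ be sections of $A$ over $K$ and over $L$ respectively.
If $\Id(a,b)$ has a section over $L$, then $b$ extends to $K$.

Let $\mathcal{A}$ be the class of inclusions with the left lifting property with respect to $\widetilde{V} \to V$.
By term lifting in (R1) and the principle, $\mathcal{A}$ contains all vertex inclusions $\{k\} \subseteq \Delta^n$.
Next, let $L' \subseteq L \subseteq K$, and suppose that $L' \subseteq L$ and $L' \subseteq K$ belong to $\mathcal{A}$.
Given $A$ over $K$ and $b$ over $L$, we extend $b|_{L'}$ to a section $a$ over $K$.
We then extend $\refl$ from $L'$ to a section of $\Id(a,b)$ over $L$.
By the principle, $L \subseteq K$ belongs to $\mathcal{A}$.

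The inclusion $\{k\} \subseteq \Lambda^n_k$ is a composite of pushouts of horn inclusions of dimension less than $n$: attach the proper faces containing $k$ in order of dimension.
By induction on $n$, the inclusion $\Lambda^n_k \subseteq \Delta^n$ belongs to $\mathcal{A}$.
\end{proof}

\subsection{Simplicial models}

Let $\alpha$ be an uncountable regular cardinal, and call a Kan fibration \emph{small} if it has fewer than $\alpha$ simplices over each simplex.
Voevodsky constructed a small fibration $\widetilde{U}_\alpha \to U_\alpha$ and proved the following two facts for every inclusion $L \subseteq K$; see \cite[Section~2 and the proof of Theorem~3.4.1]{kl-simplicial} or \cite{shulman-reedy}.
\begin{itemize}
\item[(U1)] If $E \to K$ is a small fibration, then every cartesian square from $E|_L \to L$ to $\widetilde{U}_\alpha \to U_\alpha$ extends to a cartesian square from $E \to K$.
\item[(U2)] If $E' \to L$ and $P \to K$ are small fibrations, then every weak equivalence $E' \to P|_L$ over $L$ is the restriction of a weak equivalence $E \to P$ of small fibrations over $K$.
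\end{itemize}

\begin{prop}\label{prop:complete}
For every model $Z$ of $T$, there are a model $S$ with enough segments and a morphism $G : Z \to S$ such that a closed type $A$ has a closed term whenever $GA$ does.
\end{prop}
\begin{proof}
Choose $\alpha$ so that $\widetilde{V} \to V$ is small.
Factor a classifying map as an inclusion $V \subseteq U$ followed by a trivial fibration $U \to U_\alpha$, and let $\widetilde{U} \to U$ be the pullback of the universal fibration.
It satisfies (U1), and its restriction to $V$ is $\widetilde{V}$.
We define $S$ by taking as types over a simplicial set $\Gamma$ the maps $\Gamma \to U$, and as terms their lifts to $\widetilde{U}$.
We will choose the operations of $S$ so that they extend those of $Z_\bullet$.

\emph{Identity types.}
Let $B = \widetilde{U} \times_U \widetilde{U}$ and $B_0 = \widetilde{V} \times_V \widetilde{V}$.
The fibration $E_0 \to B_0$ is classified by $\Id : B_0 \to V$.
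Let $P \to B$ be the fibrewise path fibration, and let $c : \widetilde{U} \to P$ be the inclusion of constant paths.
By Lemma~\ref{lem:kan}, there is a map $w_0 : E_0 \to P|_{B_0}$ over $B_0$ with $w_0 \circ \refl = c|_{\widetilde{V}}$, and it is a weak equivalence.
Extend it by (U2) to $w : E \to P$.

Factor $w = qj$, where $j$ is a trivial cofibration and $q$ is a trivial fibration.
Since $E \to B$ is a fibration, $j$ has a retraction $\rho$ over $B$.
Lift $c$ along $q$ to a map $c'$ which extends $j \circ \refl$.
Then $\rho c' : \widetilde{U} \to E$ is a weak equivalence over $B$ which extends $\refl$.
By (U1), the cartesian square classifying $E_0$ extends to $E$.
This defines $\Id$ and $\refl$ in $S$.

The first projection $E \to \widetilde{U}$ is a fibration with a section which is a weak equivalence, so it is a trivial fibration.
Hence, for any premises $(A,\Theta,D,d)$ over $\Gamma$, the map $\refl : \Gamma.A \to \Gamma.A.A.\Id$ is a trivial cofibration.
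By right properness, so is its pullback
\begin{equation}\label{eq:refl}
\Gamma.A.\Theta' \to \Gamma.A.A.\Id.\Theta.
\end{equation}

\emph{The eliminator.}
Fix the length of the telescope $\Theta$.
Since simplicial sets are locally cartesian closed, premises over $\Gamma$ are classified by maps from $\Gamma$ to a simplicial set $Q$.
Let $R \subseteq Q^+$ be the map \eqref{eq:refl} for the universal premises.
To define $J$ compatibly with substitution, it suffices to extend the section $d$ of $D$ from $R$ to $Q^+$.

A type $A$ over a context $\Xi$ of $Z_n$ gives, by evaluation at points, a map $|A| : |\Xi| \to V \subseteq U$, and $|\Xi.A| \cong |\Xi|.|A|$.
Terms are treated in the same way, and this interpretation preserves $\Id$ and $\refl$.
So premises over the empty context of $Z_n$ give an $n$-simplex of $Q$.
Let $Q_0$ be the simplicial set of those premises in $Z_\bullet$ for which the context $(x,y,p,\Theta)$ has a point.

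We claim that $Q_0 \to Q$ is injective.
The image of $(A,\Theta,D,d)$ determines $A$, since $V \subseteq U$.
It also determines the values at all points of the types in $\Theta$, of $D$ and of $d$.
The contexts of these types are initial segments of $(x,y,p,\Theta)$, so they have points.
The context $(x,\Theta')$ of $d$ has a point by transport.
Thus (R3) recovers the components one after another, which proves the claim.

Let $Q_0^+ \subseteq Q^+$ be the preimage of $Q_0$.
Its $n$-simplices are premises in $Z_n$ together with a point of $(x,y,p,\Theta)$.
The eliminators of the models $Z_n$ therefore define a section of $D$ over $Q_0^+$.
By the computation rule, it agrees with $d$ on $R \cap Q_0^+$.
Both $R \subseteq Q^+$ and $R \cap Q_0^+ \subseteq Q_0^+$ are instances of \eqref{eq:refl}.
Hence $R \cup Q_0^+ \subseteq Q^+$ is a trivial cofibration, and we define $J$ by extending the two sections along it.

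If $T$ has a unit type, we take $1$ and its constructor from $Z_0$.
In the version with the eta rule, $|1|$ is a point.
In the other version, $|1|$ is a contractible Kan complex by (R2), so the constructor is a trivial cofibration, and the eliminator is defined exactly as $J$ was.

\emph{The morphism.}
Regard contexts of $Z$ as contexts of $Z_0$.
The isomorphisms $|\Gamma.A| \cong |\Gamma|.|A|$ define, by induction on length, a morphism of contextual categories $G : Z \to S$.
It preserves $\Id$ and $\refl$.
Given premises over $\Gamma$ in $Z$, the induced map $|\Gamma.A.A.\Id.\Theta| \to Q^+$ lands in $Q_0^+$, so $G$ preserves $J$.
The same argument applies to the unit type.
A closed term of $GA$ is a closed term of $A$ in $Z_0$, and the retraction $Z_0 \to Z$ sends it to one in $Z$.

\emph{Segments.}
Since $E$ and $P$ are fibre homotopy equivalent over $B$, homotopy in $S$ is fibrewise simplicial homotopy, and the equivalences of $S$ are the weak equivalences of fibrations.
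Let $K$ be the nerve of the contractible groupoid with objects $k_0$ and $k_1$, and let $L = \{k_0,k_1\} \times \Gamma \subseteq K \times \Gamma$.
Condition (S1) follows by lifting this inclusion against the trivial fibration $E \to \widetilde{U}$.
For (S2), apply (U2) to the constant family $B$ and to the weak equivalence over $L$ which is $f$ at $k_0$ and $\id_B$ at $k_1$.
By (U1), we obtain a type $H$ with ends $A$ and $B$ and an equivalence $h : H \to B$ with ends $f$ and $\id_B$.
Let $g$ be $f$ followed by a homotopy inverse of $h$.
\end{proof}

\subsection{Model structure}

We can now prove the first part of Theorem~\ref{thm:main}.

\begin{thm}
The categories of models of $\Id$ and of $\Id + 1$ have the standard model structure.
\end{thm}
\begin{proof}
Let $i : X \to Y$ be a pushout of a map in $\J$, with retraction $r$.
By Proposition~\ref{prop:criterion}, it suffices to show that $i \in \we$.

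Let $A \in \Ty(\Gamma)$ be a type of $X$, and let $a \in \Tm(i\Gamma,iA)$.
Apply Proposition~\ref{prop:complete} to $Z = Y/i\Gamma$, and let $u$ be the composite $Y \to Z \to S$.
Lemma~\ref{lem:homotopy}, applied to $uir$ and $u$, gives $u(ira) \sim u(a)$.
We evaluate this homotopy at the image under $G$ of the generic point of $i\Gamma$.
The result is a closed term of $G(\Id(ira,a))$, where $\Id(ira,a)$ is regarded as a closed type of $Z$.
So this type has a closed term in $Z$, which means that $ira \sim a$ in $Y$.
This proves term lifting.

Call a type of $Y$ \emph{good} if it is equivalent to a substitution instance of a type in the image of $i$.
Good types are closed under substitution.
They are closed under $\Id$, since an equivalence $e$ induces equivalences $\Id(a,b) \simeq \Id(ea,eb)$.
They include the image of $i$ and the adjoined type, if there is one.
The contexts built from good types therefore span a full submodel which contains $X$ and the cell.
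By the universal property of the pushout, this submodel is $Y$.
So every type over $i\Gamma$ is equivalent to $(iA)[\sigma]$ for some $A \in \Ty(\Delta)$ and $\sigma : i\Gamma \to i\Delta$.
By term lifting, $\sigma$ is homotopic to some $i\tau$, and then $(iA)[\sigma] \simeq i(A[\tau])$.
\end{proof}

\section{Theories with sigma or pi types}
\label{sec:negative}

In this section we prove the second part of Theorem~\ref{thm:main}.
The arguments apply equally if the parameters are omitted from the eliminators.
Both cases use the following obstruction.

\begin{lem}\label{lem:obstruction}
Suppose that $\Mod{T}$ has a model structure with weak equivalences $\we$.
Let $u : X_0 \to X_1$ be a weak equivalence with retractions $\rho_0$ and $\rho_1$, and let $v : X_0 \to X$ be any morphism.
Then $u$ has a factorization $X_0 \to P \xrightarrow{q} X_1$ with the following properties.
\begin{enumerate}
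\item Every pullback of $q$ is a weak equivalence.
\item Let $Y = X \amalg_{X_0} P$, and let $r_e = [\id, v \rho_e q] : Y \to X$ for $e = 0,1$.
Then $r_0 \theta \sim r_1 \theta$ for every closed term $\theta$ of $Y$ whose type comes from $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Factor $u$ as a trivial cofibration followed by a trivial fibration $q$.
Then (1) holds, and the pushout $X \to Y$ is a weak equivalence.
So $\theta$ is homotopic to the image of a term $\theta'$ of $X$, and $r_0 \theta \sim \theta' \sim r_1 \theta$.
\end{proof}

We write $\G$ for the group $\mathbb{Z}/2$ regarded as a groupoid with one object, and also for its nerve.

\subsection{Sigma types}

Here $T$ is $\Id + \Sigma$ or $\Id + 1 + \Sigma$.
The first lemma uses the predicate model familiar from proofs of canonicity.

\begin{lem}\label{lem:surjective}
If every pullback of $q : P \to M$ is a weak equivalence, then all maps $\Tm(\Gamma,A) \to \Tm(q\Gamma,qA)$ are surjective.
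\end{lem}
\begin{proof}
We define a model $M'$ over $M$.
Its contexts are contexts $\Delta$ of $M$ with a set of \emph{marked} morphisms $q\Gamma \to \Delta$, and its morphisms are those which preserve the marking.
A type over $\Delta$ is a type $B$ of $M$ with a marking of $\Delta.B$ lying over that of $\Delta$.
Markings are pulled back under substitution.

Let $\sigma$ be marked.
For $\Id(a,b)$, we mark $(\sigma,p)$ if $a[\sigma] = b[\sigma]$ and $p = \refl(a[\sigma])$.
For $\Sigma(B,C)$, we mark the morphisms $(\sigma,\mathit{pair}(b,c))$ such that $(\sigma,b,c)$ is marked.
For $1$, we mark the constructor.
The eliminators and projections preserve the marking by their computation rules.
So $M'$ is a model, and the forgetful map $M' \to M$ is a morphism.

Let $b \in \Tm(q\Gamma,qA)$.
Marking everything, we lift $\Gamma$ and $A$ to $P \times_M M'$ and $b$ to $M'$.
Term lifting for $P \times_M M' \to M'$ gives a term $a$ of $A$ and a homotopy $qa \sim b$ in $M'$.
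The identity of $q\Gamma$ is marked, so $qa = b$.
\end{proof}

Next we decorate the groupoid model of Hofmann and Streicher \cite{groupoid}.
All groupoids below are hereditarily finite.
A \emph{graph groupoid} is a groupoid with a reflexive symmetric relation $\approx$ on its objects, called \emph{adjacency}.
Morphisms of graph groupoids are functors which preserve adjacency.
An arrow is \emph{short} if its ends are adjacent.
A graph groupoid is \emph{fine} if every arrow is a composite of short ones.

A type over a graph groupoid $\Delta$ is a functor $A$ from $\Delta$ to groupoids, together with an adjacency relation on the Grothendieck construction $\Delta.A$, such that:
\begin{itemize}
\item[(G1)] the projection $\Delta.A \to \Delta$ preserves adjacency;
\item[(G2)] if $(\delta,a) \approx (\delta',a')$, $p : \delta \to \epsilon$, $p' : \delta' \to \epsilon'$ and $\epsilon \approx \epsilon'$, then $(\epsilon,p_*a) \approx (\epsilon',p'_*a')$;
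\item[(G3)] every fibre $A(\delta)$ is fine.
\end{itemize}
Adjacency is pulled back under substitution.
Terms are the sections which preserve adjacency.
By (G2) with $p = \id$, the canonical lifts of short arrows are short.
Together with (G3), this shows that $\Delta.A$ is fine whenever $\Delta$ is.

The type formers are those of the groupoid model.
The type $\Sigma(A,B)$ takes its adjacency from $\Delta.A.B$.
It satisfies (G2) because $A$ and $B$ do, and (G3) by the previous paragraph.
The fibres of $\Id(a,b)$ are the discrete groupoids $\mathrm{Hom}(a\delta,b\delta)$, so its terms are the vertical natural isomorphisms.
In $\Delta.\Id(a,b)$ and in $\Delta.1$, objects are adjacent whenever their images in $\Delta$ are.

It remains to see that $J$ preserves adjacency.
An object $\xi = (\delta,a,b,p,\theta)$ receives a canonical arrow from an object $\xi_0 = (\delta,a,a,\id,\theta_0)$, where $\theta_0$ is obtained from $\theta$ by successive transports.
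The value $J(\xi)$ is the transport of $d(\xi_0)$ along this arrow.
If $\xi \approx \xi'$, then $\xi_0 \approx \xi'_0$ by (G2) for the types of $\Theta$, and then $J(\xi) \approx J(\xi')$ by (G2) for $D$.

Let $X_0$ be the resulting model of $T$.
All its contexts are fine.
Let $K$ be the contractible groupoid with two \emph{nonadjacent} objects $k_0$ and $k_1$, and let $X_1$ be the model of telescopes over $K$.
Weakening $u : X_0 \to X_1$ has retractions $\rho_e = k_e^*$.
It is a weak equivalence.
Indeed, transport along the arrows $k_0 \to k$ identifies a type $A$ over $K \times \Gamma$ with $u(A[k_0])$, and this isomorphism respects adjacency by (G2).
For a term $a$ of a type $uA$, the values of $a$ on these arrows form a homotopy $u(a[k_0]) \sim a$.

The model $X$ is obtained from $X_0$ by labelling the types.
For a fine $\Delta$, let $E(\Delta)$ be the subgroupoid of $\Delta \times \Delta$ whose objects are the adjacent pairs and whose arrows are generated by the pairs of short arrows between such objects.
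This is functorial in $\Delta$.
A type of $X$ over $\Delta$ is a type $A$ as above together with two functors
\[ \ell_A : \Delta \to \G, \qquad m_A : E(\Delta) \to \G, \]
called its \emph{labels}.
Substitution acts on labels by precomposition.
Terms and context extension ignore labels.
Identity and unit types have zero labels and the same operations as before.
We change $\Sigma$ types in two ways.

\emph{Labels of $\Sigma(A,B)$.}
We put $\ell_{\Sigma(A,B)} = 0$.
Let $(p,p')$ be an arrow of $E(\Delta)$ with source $(\delta,\delta')$.
If $A(\delta)$ has exactly one object and one arrow and $A(\delta')$ is empty, we put $m_{\Sigma(A,B)}(p,p') = \ell_B(\tilde{p})$, where $\tilde{p}$ is the unique lift of $p$ to $\Delta.A$.
Otherwise we put $m_{\Sigma(A,B)}(p,p') = 0$.
The case distinction is constant on components of $E(\Delta)$, so this is a functor.

\emph{Pairing.}
Call $\delta$ \emph{special} if $A(\delta)$ is discrete with exactly two objects $a$ and $a'$, these objects are adjacent, $B(\delta,a) \cong \G$, and $B(\delta,a')$ is empty.
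By (G2), this property is constant on components of $\Delta$.
An arrow $p$ between special objects has unique lifts $p_a$ and $p_{a'}$ starting at $a$ and $a'$.
Since $\Delta$ is fine, $(p_a,p_{a'})$ is an arrow of $E(\Delta.A)$.
Over the special objects, $\Delta.A.B$ is canonically the product of the base with $\G$.
Let $\tau$ be the automorphism of $\Delta.A.B$ which is given there by
\[ (p,g) \mapsto (p,\ g + m_B(p_a,p_{a'})) \]
and is the identity elsewhere.
It fixes all objects, so it preserves adjacency.
We define $\mathit{pair}_{A,B} : \Delta.A.B \to \Delta.\Sigma(A,B)$ as $\tau$ followed by the usual pairing.

Both definitions commute with substitution, since the case distinctions refer only to fibres.
The new pairing is an isomorphism over $\Delta$, so it determines projections satisfying the eta rule, and also an eliminator.
Thus $X$ is a model of $T$.
If $A$ and $B$ have zero labels, then so does $\Sigma(A,B)$, and $\tau = \id$.
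Hence assigning zero labels is a morphism $v : X_0 \to X$.

\begin{thm}
If $T$ is $\Id + \Sigma$ or $\Id + 1 + \Sigma$, then no model structure on $\Mod{T}$ has weak equivalences $\we$.
\end{thm}
\begin{proof}
We begin with three types of $X_0$.
The closed type $Q$ is the discrete groupoid with two adjacent objects $x_0$ and $x_1$.
The type $O$ over $Q$ has fibres $O(x_0) = 1$ and $O(x_1) = \varnothing$.
The fibres of the type $C$ over $Q$ are the contractible groupoids $C_0 = C(x_0)$ on $\{c_0,c',c_1\}$ and $C(x_1)$ on $\{*\}$.
Adjacency on $Q.C$ is the 4-cycle
\[ c_0 \approx c' \approx c_1 \approx * \approx c_0. \]
The type $C$ has terms $s_0$ and $s_1$ with $s_e(x_0) = c_e$.
Since $k_0$ and $k_1$ are not adjacent, $X_1$ contains a term $\bar{s}$ of $uC$ with $\rho_e \bar{s} = s_e$, and $us_0 \sim \bar{s}$.

Now we work in $X$.
Choose a functor $\kappa : C_0 \to \G$ with $\kappa(c_0 \to c_1) = 1$.
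Let $c : C_0 \vdash L(c)$ be the constant type $\G$ with labels $\ell = \kappa$ and $m = 0$.
The context $(x : Q, w : O(x))$ is a terminal groupoid, so $x = x_0$ and $C(x) = C_0$ in this context.
We can therefore form the types
\begin{align*}
x : Q & \vdash H_0(x) = \Sigma_{w : O(x)} \G, \\
x : Q,\ c : C(x) & \vdash H'(x,c) = \Sigma_{w : O(x)} L(c), \\
c : C_0,\ x : Q & \vdash H(c,x) = \Sigma_{w : O(x)} L(c),
\end{align*}
where $\G$ has zero labels.
Then $H_0$ has zero labels, and $H'$ and $H$ can differ from weakenings of $H_0$ only in the label $m$.

The objects of $E(Q.C)$ over $(x_0,x_1)$ are $(c_0,*)$ and $(c_1,*)$.
Since $c_0 \to c_1$ is not short, all arrows between these objects are identities.
Hence $m_{H'} = 0$, that is,
\begin{equation}\label{eq:collapse}
H'(x,c) = H_0(x).
\end{equation}
On the other hand, $m_H((p,\id_{x_0}),(p,\id_{x_1})) = \kappa(p)$ for every arrow $p$ of $C_0$.

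Since $O(x_0)$ is not empty, $H(c,x_0) = H_0(x_0)$.
Let $z$ be the unique closed term of this type.
Since $Q$ has two objects, $\Sigma_{x : Q} H(c,x)$ has zero labels, so it equals the closed type $R = \Sigma_{x : Q} H_0(x) \cong \G$.
Put
\[ c : C_0 \vdash t(c) = \mathit{pair}_{Q,H(c,-)}(x_0,z) : R, \qquad z_0 = \mathit{pair}_{Q,H_0}(x_0,z). \]
All objects of $C_0$ are special for the first pairing, so $t$ is the functor $\kappa$.
Also $t(c_0) = z_0$, because $R$ has one object.

Suppose that a model structure exists, and apply Lemma~\ref{lem:obstruction}.
By Lemma~\ref{lem:surjective}, $P$ contains a term $s$ of $C$ with $qs = \bar{s}$.
Since $q \in \we$, it also contains a term $p : \Id(s_0,s)$.
We regard $s$ and $p$ as terms of $Y$, so that $r_e s = s_e$.
In the context $(x : Q, w : O(x))$ of $Y$ we have $x = x_0$, and hence $s(x) = s(x_0)$.
By \eqref{eq:collapse},
\[ H(s(x_0),x) = H'(x,s(x)) = H_0(x). \]
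It follows that $t(s(x_0)) = z_0$ in $Y$.
So $\theta = \ap_t(p(x_0))$ is a closed term of the type $\Id(z_0,z_0)$, which comes from $X$.
But $r_e \theta = \kappa(c_0 \to c_e) = e$, and these two objects of a discrete groupoid are not homotopic.
This contradicts Lemma~\ref{lem:obstruction}.
\end{proof}

\subsection{Pi types}

Now let $T$ be any theory of Theorem~\ref{thm:main} which has $\Pi$ types.
We construct a model in which $J$ can use either endpoint of a path.
Two such choices cannot always be deformed into each other, as the comb space
\[ W = ([0,1] \times \{0\}) \cup (\{0,1,\tfrac{1}{2},\tfrac{1}{3},\ldots\} \times [0,1]), \qquad w_0 = (0,1), \]
will show.
This space is contractible, but no contraction fixes $w_0$.
Indeed, by compactness of $[0,1]$, such a contraction would move $(1/n,1)$ to $w_0$ without meeting $[0,1] \times \{0\}$ for large $n$, which is impossible.

We use the simplicial model \cite{kl-simplicial}, whose types over $\Gamma$ are the maps $\Gamma \to U_\alpha$ for an inaccessible $\alpha$.
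It has $\Id$, $1$, $\Sigma$ and $\Pi$ types, the eta rules for the last three, and function extensionality.
(The inaccessible cardinal is only a convenience.
One can instead let each type carry a level $n < \omega$, classify types of level $n$ by $U_{\beth_{n+1}^+}$, and let the type formers raise the level.)

Let $\mathcal{K}$ be a set of compactly generated spaces obtained by closing $\{1,W\}$ under products and exponentials.
All of them are contractible.
For $L \in \mathcal{K}$, we regard the singular complex $\overline{L}$ as a closed type of the simplicial model, and we fix a contraction of it.

The model $X$ is a gluing in the style of \cite{shulman-inverse}.
A context consists of $K \in \mathcal{K}$, a simplicial set $\Gamma$ and a map $\gamma : \Gamma \to \overline{K}$.
A morphism is a compatible pair of a continuous map and a simplicial map.
A type over this context is a triple $(L,A,e)$, where $L \in \mathcal{K}$ is its \emph{space}, $A$ is a simplicial type over $\Gamma \times \overline{L}$, and $e \in \{0,1\}$ is its \emph{tag}.
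Substitution acts only on $A$.
Writing $\widehat{A} = \Sigma_{l : \overline{L}} A$, we define the extended context as $\Gamma.\widehat{A} \to \overline{K \times L}$.
So a term $a$ consists of a continuous map $K \to L$ and a simplicial term $\hat{a}$ of $\widehat{A}$ whose first component is induced by this map.

The tag of a compound type is the maximum of the tags of its type arguments.
The unit type is $(1,1,0)$.
If $A$ and $B$ have spaces $L$ and $M$, then the first two components of the other types are
\begin{align*}
\Sigma(A,B) & : \quad L \times M, & & (l,m) \mapsto \Sigma_{a : A(l)} B(l,a,m), \\
\Pi(A,B) & : \quad M^L, & & f \mapsto \Pi_{l : \overline{L}} \Pi_{a : A(l)} B(l,a,f(l)), \\
\Id(a,b) & : \quad 1, & & \Id(\hat{a},\hat{b}).
\end{align*}
Here $f(l)$ refers to the map $\overline{M^L} \times \overline{L} \to \overline{M}$ induced by evaluation.
Pairing, projections, abstraction, application and $\refl$ are defined componentwise, and the beta and eta rules hold.

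To define $J(A,\Theta,D,d)$, let $e$ be the tag of $A$, let $M$ be the product of the spaces of $\Theta$, and let $N$ be the space of $D$.
The continuous component of $d$ is a map $\varphi : K \times L \times M \to N$.
We define the continuous component of $J$ by
\begin{equation}\label{eq:tag}
(k,l_0,l_1,m) \mapsto \varphi(k,l_e,m).
\end{equation}
Substituting this map into the simplicial component of $D$, we get a simplicial type whose restriction along $\refl$ is the type of the remaining component of $d$.
The simplicial eliminator for $\widehat{A}$ gives the remaining component of $J$.
This definition commutes with substitution and satisfies the computation rule.

The model also has function extensionality.
Put $\Phi(g) = \Pi_{x : \widehat{A}} B(x,g(x))$ for $g : \widehat{A} \to \overline{M}$.
The map $\widehat{\Pi(A,B)} \to \Pi(\widehat{A},\widehat{B}) \cong \Sigma_g \Phi(g)$ given by application is a base change of a map from $\overline{M^L}$ to the type $\widehat{A} \to \overline{M}$.
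The fixed contractions show that both of these types are contractible.
They thus provide equivalence data for the application map, compatibly with substitution.
So simplicial function extensionality gives a term of $\Id(\hat{f},\hat{g})$ from a pointwise homotopy between $f$ and $g$.
Its propositional computation rule is arranged as usual, by composing with the inverse of the value at the reflexive homotopy.

\begin{thm}
If a theory $T$ as in Theorem~\ref{thm:main} has $\Pi$ types, then no model structure on $\Mod{T}$ has weak equivalences $\we$.
\end{thm}
\begin{proof}
Write $W$ for the closed type $(W,1,0)$ and $W'$ for $(W,1,1)$.
Both are contractible in $X$.
By function extensionality, the contractible types of $X$ are closed under all type formers.
Let $v : X_0 \to X$ be the full submodel on the contexts built from them.
The diagonal $u : X_0 \to X_1 = X_0 \times X_0$ is a weak equivalence, since all types of both models are contractible.
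Its retractions $\rho_0$ and $\rho_1$ are the projections.
Suppose that a model structure exists, and apply Lemma~\ref{lem:obstruction}.

\emph{A type with two tags.}
Let $\mathbf{F}$ be the model of hereditarily finite sets.
Consider the types $(A_0,A_1,A_2)$ of $X_0 \times X_0 \times \mathbf{F}$ such that $A_0$ has tag $0$, and either $A_1$ has tag $1$ or all fibres of $A_2$ are singletons.
They are closed under substitution and under the type formers, so they span a full submodel $M$.
It contains the closed type $(W,W',\varnothing)$.
Type lifting for $P \times_{X_1} M \to M$ gives a closed type $B$ of $P$ such that $(qB,\varnothing)$ is a type of $M$.
Thus $r_e B$ has tag $e$.
By term lifting for $q$, the type $B$ has a closed term $b$.

\emph{A function with a prescribed value.}
In $X$, put
\[ E = \Pi_{w : W} \Pi_{p : \Id(w_0,w)} W, \qquad \mathit{ev}(f) = f(w_0,\refl(w_0)). \]
We have $\widehat{E} \cong \overline{W^W}$, and $\mathit{ev}$ is induced by evaluation at $w_0$.
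In $Y$, let $k(w) : B \to W$ be the constant function with value $w$.
Let $j(g_0,g_1,p)$ be the eliminator for the identity type of $B \to W$, with no parameters, constant motive $W$, and $d(g) = g(b)$.
Define a closed term of $E$ by
\[ s = \lambda w.\,\lambda p.\,j(k(w_0),k(w),\ap_k(p)). \]
The computation rules give $\mathit{ev}(s) = w_0$ in $Y$.
The type $r_e(B \to W)$ has tag $e$.
By \eqref{eq:tag}, the vertex $s_0 = r_0 s$ of $\overline{W^W}$ is the constant map at $w_0$, and $s_1 = r_1 s$ is the identity map.

\emph{An equation.}
Let $S \subseteq W^W$ be the space of maps which fix $w_0$.
The points $s_0$ and $s_1$ lie in different path components of $S$.
Let $\chi : W^W \to \mathbb{Z}/2$ be the characteristic function of the path component of $S$ which contains $s_1$.
Let $\kappa : \overline{W^W} \to \G$ be the simplicial map which sends an edge from $f$ to $g$ to $\chi(g) - \chi(f)$.
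It vanishes on $\overline{S}$.

In $N = \overline{W^W} \times \overline{W}$, let $N_1$ be the graph of $\mathit{ev}$ and let $N_2 = \overline{W^W} \times \{w_0\}$.
Their intersection is $\overline{S} \times \{w_0\}$.
So there is a map $\mu : N_1 \cup N_2 \to \G$ which is $0$ on $N_1$ and $\kappa$ on $N_2$.
We now use that all pointings of a group are isomorphic, a device which also appears in \cite{anonymous}.
Regard the simplicial group $\G$ as a fibre of the universal fibration.
The map $(n,g) \mapsto g + \mu(n)$ is a cartesian square from the trivial bundle $(N_1 \cup N_2) \times \G$ to the universal fibration, lying over a constant map.
Extend it to $N \times \G$ by (U1).

The extension is a type $D$ over $N$, and the zero section gives a term $z$ of $D$.
We regard $D$ and $\G$ as types of $X$ with space $1$ and tag $0$.
By construction, the following equations hold in the context $f : E$ of $X$:
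\[ D(f,\mathit{ev}(f)) = \G = D(f,w_0), \qquad z(f,\mathit{ev}(f)) = 0, \qquad z(f,w_0) = \kappa(f). \]
Substituting $s$, we obtain in $Y$
\[ \kappa(s) = z(s,w_0) = z(s,\mathit{ev}(s)) = 0. \]

Since $\overline{W^W}$ is contractible, $X$ contains a term $f : E \vdash c(f) : \Id(s_0,f)$.
By the last equation, $\theta = \ap_\kappa(c(s))$ is a closed term of the type $\Id(0,0)$ of loops in $\G$, which comes from $X$.
The class of $r_e \theta$ in $\pi_1(\G) = \mathbb{Z}/2$ is the value of $\kappa$ on a path from $s_0$ to $s_e$.
This value is $\chi(s_e) - \chi(s_0) = e$, which contradicts Lemma~\ref{lem:obstruction}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
By Proposition~\ref{prop:criterion}, each theory in its second part has a pushout of a map in $\J$ which is not a weak equivalence.
So the cofibrancy hypotheses in the semi-model structures of \cite{kl} cannot be removed.

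\end{document}
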